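# A short proof of the interior Hölder estimate for the linearized complex Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Xu proved an interior Hölder estimate for the linearized complex Monge–Ampère equation when the potential is uniformly close to a smooth strictly plurisubharmonic function and its Monge–Ampère density is close to 1. We give a short self-contained proof. It uses only the arithmetic–geometric mean inequality, the area formula and classical facts about harmonic functions. It also gives more: a $C^{1,\alpha}$ estimate for any prescribed $\alpha<1$, with a bounded right-hand side.

## 1. Introduction

Let $B_r$ be the ball of radius $r$ about $0$ in $\mathbb C^n=\mathbb R^d$, where $d=2n$. For a real function $v$, write $D^2v$ for its real Hessian and $Hv=(v_{j\bar k})$ for its complex Hessian, so that $\Delta v=4\operatorname{tr}Hv$. If $H\phi>0$, set
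$$\Delta_\phi u=\operatorname{tr}\big((H\phi)^{-1}Hu\big),\qquad L_\phi u=(\det H\phi)\,\Delta_\phi u .$$
We consider a plurisubharmonic $\phi\in C^2(B_1)$ and a function $w_0\in C^3(B_1)$ such that, in $B_1$,
$$C_0^{-1}I\le Hw_0\le C_0I,\quad |D^3w_0|\le C_0,\quad |\phi-w_0|\le\delta_0,\quad |\det H\phi-1|\le\varepsilon. \tag{1}$$
No bound on the ellipticity of $L_\phi$ is assumed.

### Previous results

The main theorem of Xu [X] is the following. If (1) holds with $\varepsilon=\varepsilon(n)$ and $\delta_0=\delta_0(n,C_0)$ small, then every $C^2$ solution of $L_\phi u=0$ satisfies
$$\|u\|_{C^\alpha(B_{1/2})}\le C\big(n,C_0,\|u\|_{L^\infty(B_1)}\big)$$
for some $\alpha=\alpha(n)>0$.

Xu's proof, the only one I know of, adapts the Caffarelli–Gutiérrez theory [CG] of the real equation. It uses:

- the sections, engulfing property and $W^{2,p}$ estimate of Cheng–Xu [CX], which rest on the complex Dirichlet problem and on Savin's small perturbation theorem [S1];
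- a Calderón–Zygmund decomposition by sections and a critical density estimate;
- an auxiliary real Monge–Ampère equation;
- a local boundedness theorem for degenerate equations in divergence form.

These yield a Harnack inequality, from which the Hölder estimate follows.

For the real equation, $C^{1,\alpha}$ estimates are due to Gutiérrez–Nguyen [GN] for continuous densities, and to Wang–Zhou [WZ] in two dimensions for densities bounded above and below. Rakshit–Wu [RW] recently proved a real Harnack inequality without the covering properties of sections, but their constants depend on derivatives of the density.

### What is new

**Theorem 1.** *Let $n\ge1$, $0<\alpha<1$ and $C_0>1$. There are positive constants $\varepsilon=\varepsilon(n,\alpha)$, $\delta_0=\delta_0(n,\alpha,C_0)$ and $C=C(n,\alpha,C_0)$ such that, if (1) holds, every $u\in C^2(B_1)$ satisfies*
$$\|u\|_{C^{1,\alpha}(B_{3/4})}\le C\big(\|u\|_{L^\infty(B_1)}+\|L_\phi u\|_{L^\infty(B_1)}\big).$$

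Taking $\alpha=\frac12$ gives Xu's theorem, with the same dependence of the constants and with a Lipschitz bound in place of a small Hölder exponent.

The proof occupies Sections 2–4. It uses none of the tools listed above, no Harnack inequality, and no existence or regularity theorem for a nonlinear equation. Section 5 is not needed for Theorem 1. It recovers Xu's Harnack inequality and the version of the estimate for nearly round domains.

The idea is as follows. By concavity of $\det^{1/n}$, if $L_\phi u=0$ then both $\phi+tu$ and $\phi-tu$ are supersolutions of the Monge–Ampère equation solved by $\phi$. We show directly that a supersolution close to $|z|^2$ lies, after subtracting $|z|^2$, almost above an explicit harmonic function. That harmonic function depends *linearly* on the data. Since $\phi-|z|^2$ is also almost subharmonic, both $\phi-|z|^2$ and $u$ are close to harmonic functions. We then rescale and repeat.

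Several ingredients are borrowed. Inf-convolution is a standard device from viscosity theory. Applying the area formula to the contact set of paraboloids is the Alexandrov–Bakelman–Pucci method, in the form used by Cabré [Cb] and Savin [S1]. The use of contact sets of almost full measure to linearize flat solutions goes back to Savin [S1, S2]. The iteration is Caffarelli's [Cf], and the renormalization of $\phi$ parallels that of [CX]. The simplification comes from Lemma 2 and Proposition 4, which treat $\phi$ and $u$ together at a single scale.

### Conventions

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $n$. The parameter $s$ always lies in $(0,\frac1{10}]$. We write AM–GM for the arithmetic–geometric mean inequality.

Every real polynomial of degree at most two is the sum of a pluriharmonic polynomial and a Hermitian form $z^*Qz$. Its complex Hessian has the same eigenvalues as $Q$.

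Let $S$ be an invertible complex affine map, $p$ a pluriharmonic function and $c>0$. Then $\tilde\phi=c^{-1}(\phi-p)\circ S$ satisfies
$$\det H\tilde\phi=c^{-n}|\det\nolimits_{\mathbb C}S|^2\,(\det H\phi)\circ S,\qquad \Delta_{\tilde\phi}(u\circ S)=c\,(\Delta_\phi u)\circ S. \tag{2}$$

## 2. Almost superharmonic functions

Fix a smooth radial function $\chi\ge0$ supported in $\{\frac58<|y|<\frac34\}$ with $\int\chi=1$. For $x\in B_{1/2}$ put
$$Pv(x)=\int K(x,y)v(y)\,dy,\qquad K(x,y)=\chi(y)\,|y|^{d-2}\,\frac{|y|^2-|x|^2}{|y-x|^d},$$
where $K(x,y)=0$ for $y\notin\operatorname{supp}\chi$. Clearly $K\ge0$ and $|\nabla_yK|\le C$.

By Poisson's formula, $Pv$ is an average over $R\in(\frac58,\frac34)$ of the harmonic extensions of $v|_{\partial B_R}$. Hence $Pv$ is harmonic in $B_{1/2}$ and $P1=1$. Moreover, $v\ge Pv$ in $B_{1/2}$ whenever $v$ is continuous and superharmonic in $B_{3/4}$.

**Lemma 2.** *Let $A>0$, and let $v\in C^2(\bar B_1)$ with $|v|\le2$. Suppose that*
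$$\Delta v\le As\quad\text{at every point of }B_1\text{ where }D^2v\ge-2s^{-2}I. \tag{3}$$
*Then $v\ge Pv-Cs$ in $B_{1/2}$, where $C=C(n,A)$.*

*Proof.* For $y\in\bar B_{3/4}$ let
$$g(y)=\min_{z\in\bar B_1}\big\{v(z)+s^{-2}|z-y|^2\big\}.$$
Then $g$ is continuous and $g\le v\le 2$. A minimizer $z$ satisfies $|z-y|\le2s$, so it lies in $B_1$. The first and second order conditions at $z$ read
$$y=F(z):=z+\tfrac{s^2}2\nabla v(z),\qquad DF(z)=I+\tfrac{s^2}2D^2v(z)\ge0 .$$
In particular $\Delta v(z)\le As$, by (3).

*Step 1: $g\ge Pg-As$.* Let $y\in B_{3/4}$ have minimizer $z$. The function
$$y'\mapsto v(z+y'-y)+s^{-2}|z-y|^2,$$
defined near $y$, touches $g$ from above at $y$. Its Laplacian there is at most $As$. Thus $G(y)=g(y)-As|y|^2$ is touched from above, at every point of $B_{3/4}$, by a $C^2$ function with negative Laplacian at that point.

Consequently $G-h$ has no local minimum for any harmonic $h$, and so $G$ is superharmonic. Hence $g\ge G\ge PG\ge Pg-As$ in $B_{1/2}$.

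*Step 2: $Pg\ge Pv-Cs$.* Let $Z\subset B_1$ be the compact set of all minimizers, so that $F(Z)=\bar B_{3/4}$. For $z\in Z$ we have $g(F(z))\ge v(z)$ and $|F(z)-z|\le2s$. By AM–GM we also have
$$0\le\det DF(z)\le\Big(1+\frac{s^2\Delta v(z)}{2d}\Big)^d\le1+Cs .$$
Since $2-g$ and $2-v$ are nonnegative, the area formula gives, for $x\in B_{1/2}$,
$$\begin{aligned}
2-Pg(x)&=\int_{F(Z)}K(x,y)\,\big(2-g(y)\big)\,dy\\
&\le\int_ZK(x,F(z))\,\big(2-g(F(z))\big)\det DF(z)\,dz\\
&\le(1+Cs)\int_{B_1}\big(K(x,z)+Cs\big)\big(2-v(z)\big)\,dz\\
&\le 2-Pv(x)+Cs .
\end{aligned}$$

The two steps and $v\ge g$ prove the lemma. ∎

## 3. Harmonic approximation

Call $\phi\in C^2(\bar B_1)$ **$s$-flat** if, in $\bar B_1$,
$$H\phi>0,\qquad \big|\phi-|z|^2\big|\le s^5,\qquad |\det H\phi-1|\le s^6 .$$
For such $\phi$ we write $w=s^{-5}(\phi-|z|^2)$, so that $|w|\le1$.

**Lemma 3.** *If $\phi$ is $s$-flat, $u\in C^2(B_1)$ and $\Delta_\phi u\le s$, then $v=w+u$ satisfies (3) with $A=A(n)$.*

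*Proof.* Put $a=s^3$ and
$$M=I+s^5Hv=H\phi+s^5Hu.$$
Consider a point where $D^2v\ge-2s^{-2}I$. There $Hv\ge-s^{-2}I$, so $M\ge(1-a)I>0$. AM–GM for the positive eigenvalues of $(H\phi)^{-1}M$ gives
$$\det M\le\det H\phi\,\Big(1+\frac{s^5\Delta_\phi u}n\Big)^n\le(1+a^2)^{n+1}.$$

Write the eigenvalues of $M$ as $1-a+\mu_j$. Then $\mu_j\ge0$ and $\sum\mu_j=na+\frac14s^5\Delta v$. Expanding the product and dropping the terms of degree at least two in the $\mu_j$, we get
$$\det M\ge(1-a)^{n-1}\Big(1+(n-1)a+\tfrac14s^5\Delta v\Big).$$
Therefore
$$\tfrac14s^5\Delta v\le(1+a^2)^{n+1}(1-a)^{1-n}-1-(n-1)a\le Ca^2=Cs^6 .\qquad∎$$

**Proposition 4.** *Let $\phi$ be $s$-flat, and let $u\in C^2(\bar B_1)$ satisfy*
$$|u|\le1,\qquad|\Delta_\phi u|\le s\qquad\text{in }\bar B_1. \tag{4}$$
*Then $|w-Pw|+|u-Pu|\le Cs$ in $B_{1/2}$.*

*Proof.* By AM–GM,
$$n+\tfrac14s^5\Delta w=\operatorname{tr}H\phi\ge n(1-s^6)^{1/n}\ge n(1-s^6).$$
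So $w+s|z|^2$ is subharmonic, and hence $w-Pw\le s$ in $B_{1/2}$.

Lemmas 3 and 2 apply to both $w+u$ and $w-u$. Since $P$ is linear, they give
$$(w-Pw)\pm(u-Pu)\ge-Cs.$$
Together these inequalities say that $|u-Pu|-Cs\le w-Pw\le s$, which bounds both terms. ∎

## 4. Proof of Theorem 1

We first show that the hypotheses of Proposition 4 reproduce themselves at a smaller scale.

**Lemma 5.** *Let $0<\alpha<1$. Let $\theta\in(0,\frac1{16}]$ be sufficiently small in terms of $n$ and $\alpha$, and let $s\le\theta^3$. Suppose $\phi$ is $s$-flat.*

*(i) There are a complex linear map $S$ with $\theta|z|\le|Sz|\le4\theta|z|$ and a pluriharmonic polynomial $p$ such that $\tilde\phi=(2\theta)^{-2}(\phi-p)\circ S$ is $s$-flat.*

*(ii) If $u$ satisfies (4), there is a real affine function $\ell$ such that $\tilde u=\theta^{-1-\alpha}(u-\ell)\circ S$ satisfies (4) with $\tilde\phi$ in place of $\phi$.*

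*Proof.* The functions $Pw$ and $Pu$ are harmonic and bounded by $1$ in $B_{1/2}$. So their derivatives up to order three are bounded by $C$ in $\bar B_{1/4}$.

(i) Write the second order Taylor polynomial of $Pw$ at $0$ as $p_0+z^*Qz$, with $p_0$ pluriharmonic and $Q$ Hermitian. Then $\|Q\|\le C$, and $\operatorname{tr}Q=0$ because $Pw$ is harmonic. Put $p=s^5p_0$. Proposition 4 (with $u=0$) and $s\le\theta^3$ give
$$(\phi-p)(\zeta)=\zeta^*(I+s^5Q)\zeta+O(s^5\theta^3)\qquad\text{for }|\zeta|\le4\theta .$$
Let $T=\exp(-\frac12s^5Q)$ and $S=2\theta T$. For small $\theta$ we have
$$\det T=1,\qquad\|T^{\pm1}\|\le2,\qquad T^*(I+s^5Q)T=I+O(s^{10}).$$
Hence, in $\bar B_1$,
$$\big|\tilde\phi-|z|^2\big|\le C(s^{10}+\theta s^5)\le s^5$$
if $\theta$ is small. By (2), $\det H\tilde\phi=(\det H\phi)\circ S$. So $\tilde\phi$ is $s$-flat.

(ii) Let $\ell$ be the first order Taylor polynomial of $Pu$ at $0$. By Proposition 4, $|u-\ell|\le C(s+\theta^2)\le C\theta^2$ in $\bar B_{4\theta}$. With (2) this gives
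$$|\tilde u|\le C\theta^{1-\alpha},\qquad|\Delta_{\tilde\phi}\tilde u|\le4\theta^{1-\alpha}s\qquad\text{in }\bar B_1.$$
For small $\theta$ these bounds imply (4). ∎

Next, hypothesis (1) provides the first scale.

**Lemma 6.** *Given $s$, there are $\varepsilon=\varepsilon(n,s)\in(0,\frac14]$ and $\rho,\delta_0\in(0,1)$, depending on $n,s,C_0$, with the following property. If (1) holds and $x\in B_{7/8}$, there are a pluriharmonic polynomial $p$ and a complex linear map $S_0$ with*
$$\rho C_0^{-1/2}|z|\le|S_0z|\le\tfrac1{16}|z|$$
*such that $\phi_0(z)=\rho^{-2}(\phi-p)(x+S_0z)$ is $s$-flat.*

*Proof.* By Taylor's formula,
$$(w_0-p)(x+\zeta)=\zeta^*N\zeta+O(C_0|\zeta|^3),$$
with $p$ pluriharmonic and $C_0^{-1}I\le N\le C_0I$. Let $S_0=\rho N^{-1/2}$, where $\rho\le\frac1{16}C_0^{-1/2}$. Given $\varepsilon$, choose $\rho$ and then $\delta_0$ so small that
$$\big|\phi_0-|z|^2\big|\le CC_0^{5/2}\rho+\delta_0\rho^{-2}\le\varepsilon\qquad\text{in }\bar B_1 .$$

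It remains to estimate $f=\det H\phi_0$ on $\bar B_1$. By (1) and (2),
$$\frac{\max f}{\min f}\le\frac{1+\varepsilon}{1-\varepsilon}.$$
The function $\phi_0-(1+3\varepsilon)|z|^2$ is at least $-\varepsilon$ at $0$ and at most $-2\varepsilon$ on $\partial B_1$. So it has an interior maximum, where $H\phi_0\le(1+3\varepsilon)I$. Thus $\min f\le(1+3\varepsilon)^n$. Likewise $\phi_0-(1-3\varepsilon)|z|^2$ has an interior minimum, so $\max f\ge(1-3\varepsilon)^n$.

These three bounds give $|f-1|\le C\varepsilon$. Take $\varepsilon$ to be a small dimensional multiple of $s^6$. ∎

**Proof of Theorem 1.** Fix $\theta=\theta(n,\alpha)$ as in Lemma 5, put $s=\theta^3$, and take $\varepsilon,\rho,\delta_0$ from Lemma 6. In particular, $\varepsilon$ depends only on $n$ and $\alpha$. In this proof $C$ may depend on $n,\alpha,C_0$.

By homogeneity, and since $\det H\phi\ge\frac12$, it suffices to prove $\|u\|_{C^{1,\alpha}(B_{3/4})}\le C$ when $|u|\le1$ and $|\Delta_\phi u|\le s$ in $B_1$.

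Fix $x\in B_{3/4}$. Let $S_0$ and $\phi_0$ be as in Lemma 6, and put $u_0(z)=u(x+S_0z)$. By (2), the pair $(\phi_0,u_0)$ satisfies (4). Applying Lemma 5 repeatedly, we obtain linear maps $S_1,S_2,\dots$ and affine functions $\ell_0=0,\ell_1,\ell_2,\dots$ such that
$$\big|(u_0-\ell_k)\circ S_1\cdots S_k\big|\le\theta^{k(1+\alpha)}\quad\text{in }B_1.$$
Since $S_1\cdots S_k(B_1)\supset B_{\theta^k}$, it follows that
$$|u_0-\ell_k|\le\theta^{k(1+\alpha)}\quad\text{in }B_{\theta^k},\qquad k\ge0. \tag{5}$$

The rest is routine. Comparing (5) for $k$ and $k+1$ on $B_{\theta^{k+1}}$ gives $|\nabla\ell_{k+1}-\nabla\ell_k|\le C\theta^{k\alpha}$. So $\nabla\ell_k$ converges to a vector $\xi$ with $|\xi-\nabla\ell_k|\le C\theta^{k\alpha}$, and in particular $|\xi|\le C$. Using (5) at $z$ and at $0$, where $\theta^{k+1}\le|z|<\theta^k$, we find
$$|u_0(z)-u_0(0)-\xi\cdot z|\le C|z|^{1+\alpha}\quad\text{in }B_1 .$$
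Thus $\xi=\nabla u_0(0)$. In the original coordinates, for $x\in B_{3/4}$ and $y\in B_1$,
$$|\nabla u(x)|\le C,\qquad|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\le C|y-x|^{1+\alpha}.$$
(When $|y-x|\ge\rho C_0^{-1/2}$, the second bound follows from the first and $|u|\le1$.)

The gradient bound already gives Xu's theorem. Finally, let $x,x'\in B_{3/4}$ with $r=|x-x'|\le\frac14$. The tangent affine functions of $u$ at $x$ and $x'$ differ by at most $Cr^{1+\alpha}$ on $B_r(x)$. Hence $|\nabla u(x)-\nabla u(x')|\le Cr^\alpha$. For $r>\frac14$ this follows from the gradient bound. ∎

## 5. The Harnack inequality and nearly round domains

**Theorem 7.** *There are $\varepsilon=\varepsilon(n)$, $\delta_0=\delta_0(n,C_0)$ and $C=C(n,C_0)$ such that, under (1), every nonnegative $u\in C^2(B_1)$ with $L_\phi u=0$ satisfies*
$$\sup_{B_{3/4}}u\le C\inf_{B_{3/4}}u.$$

*Proof. Step 1: one scale.* We choose $\theta$ as in Lemma 5 with $\alpha=\frac12$, and then $s\le\theta^3$, both small in terms of $n$. Put $\Lambda=(2/\theta)^d$. We claim that if $\phi$ is $s$-flat, $0\le u\in C^2(\bar B_1)$ and $\Delta_\phi u=0$, then
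$$\operatorname*{osc}_{B_{4\theta}}u\le\tfrac12\operatorname*{osc}_{B_1}u,\qquad\inf_{B_{\theta/2}}u\le\Lambda\inf_{B_{1/2}}u. \tag{6}$$

Proposition 4, applied after subtracting a constant from $u$ and normalizing, gives $\operatorname{osc}_{B_{4\theta}}u\le C(\theta+s)\operatorname{osc}_{B_1}u$. This proves the first inequality for small $\theta$.

For the second we may assume $\inf_{B_{\theta/2}}u=\Lambda$. Let $b=|z|^{-d}$ on the annulus $\frac\theta2\le|z|\le1$, and let $A$ be as in Lemma 3. For small $s$ we have on this annulus
$$D^2b\ge-2s^{-2}I,\qquad\Delta b=2d|z|^{-d-2}>As.$$
So by Lemma 3, $w+u-b$ has no interior minimum. It is at least $-2$ on both boundary spheres, and therefore $u\ge b-3$ on the annulus. Since $2^d-3\ge1$, we get $u\ge1$ in $B_{1/2}$. This proves (6).

*Step 2: iteration.* Now assume (1), with the constants of Lemma 6. For $x\in B_{7/8}$, let $S_0,S_1,\dots$ be given by Lemmas 6 and 5(i), and put
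$$E_k(x)=x+S_0\cdots S_k(B_1),\qquad E_k'(x)=x+S_0\cdots S_k(B_{1/2}).$$
Then $E_k(x)\subset B_{2^{-k}}(x)$ and $E_0'(x)\supset B_{2r}(x)$, where $r=\frac14\rho C_0^{-1/2}\le\frac1{64}$. By (2) and (6),
$$\operatorname*{osc}_{E_{k+1}(x)}u\le\tfrac12\operatorname*{osc}_{E_k(x)}u,\qquad\inf_{E'_{k+1}(x)}u\le\Lambda\inf_{E'_k(x)}u .$$

Let $x_*\in B_{3/4}$ and suppose $u(x_*)\le1$. For $x\in B_{2r}(x_*)$ we have $x_*\in E_0'(x)$, so $\inf_{E_k(x)}u\le\Lambda^k$ for all $k$. Fix integers $j$ and $k_0\ge j$ with $2^j>2\Lambda$ and $2^{j+1-k_0}\le r$.

If $x\in B_{2r}(x_*)$, $k\ge k_0$ and $u(x)\ge2\Lambda^k$, then
$$\sup_{E_{k-j}(x)}u\ge\operatorname*{osc}_{E_{k-j}(x)}u\ge2^j\operatorname*{osc}_{E_k(x)}u\ge2^j\Lambda^k>2\Lambda^{k+1}.$$
So there is a point $x'$ with $|x'-x|<2^{j-k}$ and $u(x')\ge2\Lambda^{k+1}$.

Suppose $u\ge2\Lambda^{k_0}$ at some point of $B_r(x_*)$. Starting there, we could repeat this step forever, since the total displacement is at most $r$. Then $u$ would be unbounded on $B_{2r}(x_*)\Subset B_1$, which is impossible. By homogeneity, $u\le2\Lambda^{k_0}u(x_*)$ in $B_r(x_*)$ for every $x_*\in B_{3/4}$. Chaining this inequality along segments proves the theorem. ∎

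**Corollary 8.** *There are $\gamma,C>0$, depending only on $n$, with the following property. Let $\Omega$ be a domain with $B_{1-\gamma}\subset\Omega\subset B_{1+\gamma}$. Let $\phi\in C^2(\Omega)\cap C(\bar\Omega)$ be plurisubharmonic, with $\phi=0$ on $\partial\Omega$ and $|\det H\phi-1|\le\gamma$. If $u\in C^2(\Omega)$ and $L_\phi u=0$, then*
$$\|u\|_{C^{1,1/2}(B_{1/2})}\le C\|u\|_{L^\infty(\Omega)}.$$
*If also $u\ge0$, then $\sup_{B_{1/2}}u\le C\inf_{B_{1/2}}u$.*

*Proof.* The bounds on $\det H\phi$ show that $\phi-(1+2\gamma)(|z|^2-1)$ has no interior minimum and that $\phi-(1-2\gamma)(|z|^2-1)$ has no interior maximum. Both functions are $O(\gamma)$ on $\partial\Omega$. Hence $|\phi-(|z|^2-1)|\le C\gamma$ in $\Omega$.

For small $\gamma$, Theorems 1 and 7 therefore apply to $\frac94\phi(\frac23z)$ and $u(\frac23z)$, with $w_0=|z|^2-\frac94$ and $C_0=2$. ∎

The sections of [CX] are sublevel sets of $\phi$ minus a pluriharmonic polynomial, and they lie between $(1-\gamma)E$ and $(1+\gamma)E$ for a Hermitian ellipsoid $E$. By (2), Corollary 8 applies to any such set after a complex affine change of variables. It gives the scale-invariant Harnack inequality $\sup_{\frac12E}u\le C(n)\inf_{\frac12E}u$ for nonnegative solutions in the section.
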